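\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}_N}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}

\begin{document}
\title[Fluctuations of Matrix Entries]{Fluctuations of Matrix Entries of Riemann Integrable Functions of Wigner Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_N$ be a real symmetric Wigner matrix with four finite moments off the diagonal and two on the diagonal. Pizzo, Renfrew and Soshnikov found the limiting law of the entries of $f(X_N)$ for $f\in C^4$. We show that no smoothness is needed: the same law appears for every Riemann integrable $f$, once the diagonal entries are centered by the normalized trace. A deterministic centering is possible if $f$ has finite $p$-variation for some $p<2$, in particular if $f\in H^s$ with $s>1/2$. We show by an example that it can be impossible for a continuous $f\in H^{1/2}$. The proof rests on an approximate invariance of Wigner matrices under rotations of their eigenvectors.
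\end{abstract}

\maketitle

\section{\bf Introduction}

Let $W_N=(W_{ij})$ be a real symmetric $N\times N$ matrix with independent entries on and above the diagonal, and put $X_N=N^{-1/2}W_N$. The off-diagonal entries share one distribution and the diagonal entries another. These do not depend on $N$ and satisfy
\begin{equation}\label{model}
\E W_{12}=\E W_{11}=0,\quad \E W_{12}^2=1,\quad \E W_{12}^4=m_4<\infty,\quad \E W_{11}^2<\infty.
\end{equation}
We write $\tr=\frac1N\Tr$. The empirical distribution of the eigenvalues of $X_N$ converges to the semicircle law $\mu_{sc}(dx)=\frac1{2\pi}\sqrt{(4-x^2)_+}\,dx$, and $\|X_N\|\to2$ in probability \cite{BYin}.

The entries of $f(X_N)$ fluctuate on the scale $N^{-1/2}$. Lytova and Pastur \cite{LP} obtained their limiting distribution for the Gaussian ensembles. Pizzo, Renfrew and Soshnikov \cite{PRS} proved that under \eqref{model}, for $f\in C^4$, the limit is a multiple of $W_{ij}$ plus an independent Gaussian variable; see also \cite{PL}. O'Rourke, Renfrew and Soshnikov \cite{ORS} relaxed the condition on $f$ to $f\in H^s$, $s>3$. The roughest test functions that we have seen treated are those of bounded variation, in the work of Erd\H{o}s and Schr\"oder \cite{ES}. They assume that all moments are finite and also obtain rates of convergence. For related results on partial sums of squared eigenvector coordinates and on $\Tr f(X_N)A$, see \cite{BG,BPZ,CES2}.

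The limiting distribution involves no derivative of $f$, so one would like a theorem with no regularity assumption. We prove such a theorem under \eqref{model}, for all Riemann integrable $f$. The diagonal entries have to be centered by $\tr f(X_N)$: with a deterministic centering, the statement is false for some continuous functions. We also determine the Sobolev exponent above which a deterministic centering is always possible.

We now describe the proof. By exchangeability,
\begin{equation}\label{offdiag}
(N-1)\,\E f(X_N)_{12}^2\le \E (f^2)(X_N)_{11}=\E\tr f^2(X_N),
\end{equation}
so an approximation argument handles the off-diagonal entries. The difficulty lies on the diagonal. In terms of the eigenvalues $\lambda_k$ and the eigenvectors $u_k$,
\[
f(X_N)_{ii}-\tr f(X_N)=\sum_k f(\lambda_k)\Big(u_k(i)^2-\frac1N\Big).
\]
If the entries are discrete and $f$ is rough, the numbers $f(\lambda_k)$ can depend on $X_N$ in a very irregular way. We therefore estimate these sums for all choices of the coefficients at once. By duality, we would like to have
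\begin{equation}\label{dual}
\sum_k\langle u_k,Au_k\rangle^2\le \frac CN\Tr A^2
\end{equation}
simultaneously for all traceless diagonal matrices $A$. For a fixed $A$, the individual terms are controlled by the eigenstate thermalization theorem of Cipolloni, Erd\H os and Schr\"oder \cite{CES1}.

We first prove \eqref{dual} with $N^\epsilon$ in place of $C$, by comparison with the GOE. To reach arbitrary continuous functions this loss must be removed. For this purpose we group the eigenvectors into small random blocks and rotate each block, keeping the eigenvalues fixed. Such rotations preserve both the Lebesgue measure and $\Tr X_N^2$. An integration by parts then shows that they almost preserve the expectation of our observable, for every distribution of the entries. After the rotation, a Gaussian matrix inequality of Bandeira, Boedihardjo and van Handel \cite{BBH} gives a bound with no loss.

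Several ingredients come from earlier work. The rotations generate the eigenvector flow of Bourgade and Yau \cite{BY}. The comparison uses the interpolation of Knowles and Yin \cite{KY}. We remove third moments by changing the sign of a row, in the spirit of the unmatched index expansions of Schnelli and Xu \cite{SX}. Large entries are separated as in Lee and Yin \cite{LY}, and small eigenvalue gaps are treated by arguments of Tao and Vu \cite{TV} and of Nguyen, Tao and Vu \cite{NTV}.

Section \ref{sec:results} states the results. Sections \ref{sec:small} and \ref{sec:large} prove \eqref{dual} up to a factor $N^\epsilon$. Section \ref{sec:rot} contains the rotation argument, and Section \ref{sec:fluct} completes the proofs. The Appendix collects the tools that we use.

The letters $C,c$ denote positive constants that do not depend on $N$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-D})$ for every $D$. We write $Y\prec Y'$ if, for every $\epsilon>0$, $|Y|\le N^\epsilon Y'$ w.o.p. The order on symmetric matrices and quadratic forms is denoted by $\preceq$.

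\section{\bf Formulation of Main Results}\label{sec:results}

Following \cite{PRS}, we put $\kappa_4=m_4-3$ and
\[
\omega^2(f)=\int f^2d\mu_{sc}-\Big(\int f\,d\mu_{sc}\Big)^2,\quad
\alpha(f)=\int xf\,d\mu_{sc},\quad \beta(f)=\int(x^2-1)f\,d\mu_{sc}.
\]
Let $Y_{ij}(f)$, $i\le j$, be independent centered Gaussian variables, independent of the $W_{ij}$, with variance
\[
(1+\delta_{ij})\big(\omega^2(f)-\alpha^2(f)\big)+\delta_{ij}\kappa_4\beta^2(f).
\]

\begin{theorem}\label{thm:main}
Assume \eqref{model}. Let $f:\R\to\R$ be a Borel function that is bounded in a neighborhood of $[-2,2]$ and continuous at almost every point of $[-2,2]$. Then, for every fixed $m$, the random variables
\begin{equation}\label{entries}
\sqrt N\big(f(X_N)_{ij}-\delta_{ij}\tr f(X_N)\big),\qquad 1\le i\le j\le m,
\end{equation}
converge jointly in distribution to $\alpha(f)W_{ij}+Y_{ij}(f)$.

The continuity assumption can be omitted if $\sup_N\E\tr\mathbf 1_{\mathcal E}(X_N)$ tends to zero with the Lebesgue measure of the Borel set $\mathcal E$.
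\end{theorem}

\begin{remark}
The last condition holds when $W_N$ has an independent GOE component of fixed size, by the Wegner estimate of \cite{APS}. In general the continuity assumption cannot be omitted. If the entries are discrete, the set $\Sigma$ of all possible eigenvalues is countable. The function $f(x)=x\mathbf 1_\Sigma(x)$ then vanishes almost everywhere, but $f(X_N)=X_N$.
\end{remark}

For $f\in C_c^\infty(\R)$, Theorem 2.3 of \cite{PRS} gives the joint convergence above with $\int f\,d\mu_{sc}$ in place of $\tr f(X_N)$. We use that result, together with the following estimate, in which $f$ may depend on the matrix.

\begin{theorem}\label{thm:unif}
Assume \eqref{model}. There are a constant $C$ and events $\Omega_N$, invariant under permutations of the indices, such that $\P(\Omega_N)\to1$ and, for every $0<\varepsilon\le1$,
\[
\limsup_{N\to\infty}\E\Big[\mathbf 1_{\Omega_N}\sup_f\frac1{\sqrt N}\sum_{i=1}^N\big|f(X_N)_{ii}-\tr f(X_N)\big|\Big]\le C\varepsilon .
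\]
The supremum is over all $f:\R\to[-1,1]$ with $\tr f^2(X_N)\le\varepsilon^3$.
\end{theorem}

Our last theorem concerns the centering. A function has finite $p$-variation on an interval if the sums $\sum_j|f(x_{j+1})-f(x_j)|^p$ over increasing sequences in that interval are bounded.

\begin{theorem}\label{thm:center}
(i) Assume \eqref{model}. If $f$ has finite $p$-variation in a neighborhood of $[-2,2]$ for some $1\le p<2$, then Theorem \ref{thm:main} holds with $\int f\,d\mu_{sc}$ in place of $\tr f(X_N)$.

(ii) Let $W_{12}=\pm1$ and $W_{11}=\pm\pi$, with equal probabilities. There is a continuous, compactly supported $f\in H^{1/2}(\R)$ such that $\sqrt N(f(X_N)_{11}-c_N)$ is not tight for any sequence of constants $c_N$.
\end{theorem}

\begin{remark}
Part (i) covers functions of bounded variation, H\"older functions of exponent greater than $1/2$, and the continuous representatives of functions in $H^s$, $s>1/2$ (see \cite{FV}). By (ii), the Sobolev exponent $1/2$ is optimal. We do not know the optimal H\"older exponent for a deterministic centering. We do not treat unbounded test functions, the Hermitian case, or rates of convergence.
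\end{remark}

\section{\bf Quadratic Forms in the Eigenvectors}\label{sec:small}

Let $H$ be a real symmetric matrix with eigenvalues $\lambda_1\le\dots\le\lambda_N$, orthonormal eigenvectors $u_k$, and resolvent $G=(H-z)^{-1}$, where $z=E+i\eta$ and $\eta>0$. The matrices $\Im G=\eta G^*G$ and $|G|=(G^*G)^{1/2}$ are real, and $0\preceq\Im G\preceq|G|$.

Let $\mathcal D$ be the space of real traceless diagonal matrices, with the Hilbert--Schmidt norm $|A|$. We identify quadratic forms on $\mathcal D$ with symmetric operators. For a diagonal matrix $A$, \emph{we always write}
\[
A_{kl}=\langle u_k,Au_l\rangle .
\]
For real symmetric $P,Q$ put $\T(P,Q)(A)=\Tr(APAQ)$. If $\pm P\preceq P'$ and $\pm Q\preceq Q'$, then $\pm P\otimes Q\preceq P'\otimes Q'$, and hence
\begin{equation}\label{mono}
\pm\T(P,Q)\preceq\T(P',Q').
\end{equation}
For $N^{-1}\le\eta\le1$ define
\[
M_\eta=\int_{-5}^5\T(\Im G,\Im G)\,dE,\qquad
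L_\eta(A)=\sum_{k,l}\frac{A_{kl}^2}{|\lambda_k-\lambda_l|+\eta},\qquad
\fm_\eta=1+\max_{\eta'}\|M_{\eta'}\|,
\]
where $\eta'$ runs over those of the numbers $\eta,2\eta,4\eta,\dots$ that are at most $1$. If $\|H\|\le4$, integration in the eigenbasis and a dyadic decomposition give
\begin{gather}
M_\eta(A)\asymp\sum_{k,l}\frac{\eta A_{kl}^2}{(\lambda_k-\lambda_l)^2+\eta^2},\label{Mform}\\
\|L_\eta\|+\Big\|\int_{-5}^5\T(|G|,|G|)\,dE\Big\|\le C(\log N)^2\fm_\eta.\label{dyadic}
\end{gather}
If $\|H'-H\|\le\eta/2$, then $|(H'-z)v|\ge\frac12|(H-z)v|$ for all $v$. Thus $\Im(H'-z)^{-1}\preceq4\Im G$, and
\begin{equation}\label{stable}
\fm_\eta(H')\le16\,\fm_\eta(H).
\end{equation}
Finally, let $K_x$ be the real symmetric matrix with $\langle v,K_xv\rangle=|(Gv)_x|^2$ for real $v$. For every complex symmetric matrix $T$ supported on $S\times S$,
\begin{equation}\label{Kx}
\pm\Im(GTG)\preceq\|T\|\sum_{x\in S}K_x,\qquad \sum_{x=1}^NK_x=\frac{\Im G}{\eta},\qquad K_x\preceq|G|_{xx}\,|G|.
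\end{equation}
The last inequality is Cauchy--Schwarz in the eigenbasis. Moreover, $|G|_{xx}\le C\log N$ if $\Im G_{xx}(E+i\eta')\le3$ for $\eta\le\eta'\le1$.

Fix a large constant $C_1$. For $0<\delta\le1/100$, let $\mathcal H_\delta$ be the class of random symmetric matrices with independent centered entries on and above the diagonal such that
\[
|H_{ij}|\le2N^{-\delta},\quad \E H_{ii}^2\le\frac{C_1}N,\qquad \E H_{ij}^2=\frac1N,\quad \E H_{ij}^4\le\frac{C_1}{N^2}\quad(i\ne j).
\]

\begin{proposition}\label{prop:small}
Fix $\delta$, $\gamma>0$ and $p\ge1$. Then $\E\,\fm_\eta(H)^p\le C$ for all $H\in\mathcal H_\delta$ and all $N^{-1+\gamma}\le\eta\le1$.
\end{proposition}

\begin{proof}
\emph{Step 1: the Gaussian case.} Let $Z\in\mathcal H_\delta$ be obtained from the GOE by conditioning each entry to be at most $N^{-\delta}$ in absolute value and normalizing the off-diagonal variance. It can be coupled with the GOE so that their difference has norm $O(N^{-10})$ w.o.p. By \eqref{stable} and the trivial bound $\fm_\eta\le CN^2$, the claim for $Z$ reduces to the claim for the GOE.

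Condition on the eigenvalues of the GOE; the eigenvector matrix is then Haar distributed. Put $w_{kl}=\eta'/((\lambda_k-\lambda_l)^2+\eta'^2)$. By Theorem \ref{thm:LY}, $\max_l\sum_kw_{kl}\le CN$ w.o.p. The function $(\max_{\eta'}\sup_{|A|=1}\sum w_{kl}A_{kl}^2)^p$ is convex in the linear map $A\mapsto(A_{kl})$. By Lemma \ref{lem:gauss} and Jensen's inequality, we may therefore replace $A_{kl}$ by $\langle g_k,Ag'_l\rangle$, at the cost of a constant factor. Here $g_k,g_l'$ are the columns of independent matrices $\Gamma,\Gamma'$ with i.i.d.\ $N(0,1/N)$ entries.

Given $\Gamma'$, the forms $Z_k(A)=\sum_lw_{kl}\langle g_k,Ag_l'\rangle^2$ are independent, and
\[
\|Z_k\|\le\frac{\|\Gamma'\|^2\|g_k\|_\infty^2}{\eta'}\prec N^{-\gamma},\qquad
\sum_k\E Z_k(A)=\frac1N\sum_{k,l}w_{kl}|Ag_l'|^2\le C\|\Gamma'\|^2|A|^2 .
\]
Apply Theorem \ref{thm:freedman} to the forms $Z_k\mathbf 1(\|Z_k\|\le N^{-\gamma/2})$. It gives $\|\sum_kZ_k\|\le C$ w.o.p. All moments of this norm are polynomially bounded, so the claim follows for $Z$.

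\emph{Step 2: derivatives.} Let $q=\lceil\log N\rceil$, let $\Phi$ be the Schatten $q$-norm of $\mathbf M=I+\bigoplus_{\eta'}M_{\eta'}$, and put $\Psi=\Phi^p$. Then $\fm_\eta\le\Phi\le e^2\fm_\eta$. Call a matrix \emph{good} if its norm is at most $4$ and $|G_{ij}(E+i\eta')|\le3$ for $|E|\le5$ and $\eta\le\eta'\le1$. By Theorem \ref{thm:LY} and the resolvent identity, w.o.p.\ $H\in\mathcal H_\delta$ is good and remains good after any change of one entry by $O(N^{-\delta})$.

Write $\partial_{ab}$ for the derivative in $H_{ab}=H_{ba}$. Let $\partial^\nu$, $1\le|\nu|\le9$, be a derivative in entries whose indices lie in $S=\{a,b,c\}$. At a good matrix $\partial^\nu G=GTG$, where $T$ is supported on $S\times S$ and $\|T\|\le C$. By the Leibniz rule, \eqref{mono} and \eqref{Kx},
\[
\pm\partial^\nu\mathbf M\preceq B_{abc}:=C\log N\bigoplus_{\eta'}\sum_{x\in S}\int_{-5}^5\T(K_x,|G|)\,dE .
\]
By \eqref{dyadic} and \eqref{Kx}, we have $\|B_{abc}\|\le L:=C(\log N)^4\Phi$. Moreover, the average of $B_{abc}$ over $a,b,c$ has norm at most $L/(N\eta)$. Lemma \ref{lem:schatten}, the chain rule and Jensen's inequality give, at a good matrix,
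\begin{equation}\label{gain}
|\partial^\nu\Psi|\le(\log N)^C\,t_{abc}\Psi,\qquad 0\le t_{abc}\le1,\qquad \frac1{N^3}\sum_{a,b,c}t_{abc}\le CN^{-\gamma/18}.
\end{equation}
In particular, w.o.p.\ a change of one entry by $O(N^{-\delta})$ changes $\Psi$ by a factor of at most $2$. At every matrix, the derivatives are bounded by a power of $N$.

Let $\K=\sup_{H\in\mathcal H_\delta}\E\Psi(H)$, so that $1\le\K<\infty$. Write $H^{ab\to x}$ for $H$ with the entry $ab$ set equal to $x$. We have shown that, for all $H\in\mathcal H_\delta$,
\begin{equation}\label{rem}
\E\sup_{|x|\le2N^{-\delta}}|\partial^\nu\Psi(H^{ab\to x})|\le\K':=(\log N)^C\K .
\end{equation}

\emph{Step 3: comparison.} Fix $H\in\mathcal H_\delta$, independent of $Z$. Let each entry of $H^s\in\mathcal H_\delta$ be that of $H$ with probability $s$ and that of $Z$ otherwise, independently. Then
\[
\frac d{ds}\E\Psi(H^s)=\sum_{a\le b}\E\big[\Psi((H^s)^{ab\to H_{ab}})-\Psi((H^s)^{ab\to Z_{ab}})\big].
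\]
Expand around the value $0$ of the entry $ab$, to order four if $a<b$ and to order two if $a=b$, and use \eqref{rem} for the remainders. Since the entry is centered, restoring it in the Taylor coefficients changes their expectations by $O(\K'/N)$. With all derivatives evaluated at $H^s$, we obtain
\begin{multline}\label{compare}
\Big|\frac d{ds}\E\Psi(H^s)\Big|\le \frac C{N^{3/2}}\sum_{a<b}|\E\partial_{ab}^3\Psi|+\frac C{N^2}\sum_{a<b}\E|\partial_{ab}^4\Psi|\\
+\frac CN\sum_a\E|\partial_{aa}^2\Psi|+CN^{-\delta}\K'.
\end{multline}

For the first sum, let $J_a$ be the diagonal matrix with $-1$ in position $a$ and $1$ elsewhere. Since $\Psi(J_aHJ_a)=\Psi(H)$, the function $F=\partial_{ab}^3\Psi$ satisfies $F(J_aHJ_a)=-F(H)$. Pass from $H^s$ to $J_aH^sJ_a$ by changing the signs of the entries $ac$, $c\ne a$, one at a time. All intermediate matrices belong to $\mathcal H_\delta$. By Taylor's formula, the step with index $c$ changes $\E F$ by
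\[
O(N^{-3/2})\,\E\partial_{ac}^3F+O(N^{-2}\K'),
\]
where the derivative is evaluated at an intermediate matrix. The same sign changes, applied to $\partial_{ac}^3F$, show that evaluating it at $H^s$ instead changes its expectation by $O(N^{-1/2}\K')$. Hence
\[
|\E\partial_{ab}^3\Psi(H^s)|\le CN^{-3/2}\sum_c\E|\partial_{ac}^3\partial_{ab}^3\Psi(H^s)|+CN^{-1}\K'.
\]
By \eqref{gain}, the right side of \eqref{compare} is now at most $N^{-c}\K$. Integrating in $s$ and taking the supremum over $H$ gives $\K\le\E\Psi(Z)+N^{-c}\K$. Step 1 completes the proof.
\end{proof}

\section{\bf Matrices with Finite Fourth Moment}\label{sec:large}

Choose $\epsilon_N\to0$ so slowly that $\epsilon_N\sqrt N\to\infty$ and
\[
\epsilon_N^{-4}\E W_{12}^4\mathbf 1(|W_{12}|>\epsilon_N\sqrt N)+\epsilon_N^{-2}\E W_{11}^2\mathbf 1(|W_{11}|>\epsilon_N\sqrt N)\to0 .
\]
The event $\Omega_N=\{\max_{i,j}|(X_N)_{ij}|\le\epsilon_N\}$ has probability tending to one. Let $X$ denote $X_N$ conditioned on $\Omega_N$. Its entries are independent, identically distributed on the diagonal and off the diagonal, and bounded by $\epsilon_N$. For $i\ne j$,
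\begin{equation}\label{moments}
\begin{gathered}
\E X_{ij}=O(N^{-2}),\quad \E X_{ij}^2=N^{-1}+O(N^{-2}),\quad \E X_{ij}^4=O(N^{-2}),\\
\E X_{ii}=O(N^{-1}),\quad \E X_{ii}^2=O(N^{-1}).
\end{gathered}
\end{equation}
A \emph{modification} of $X$ is obtained by multiplying the entries by deterministic signs, and then at most two of them by deterministic numbers in $[0,1]$, preserving the symmetry. We denote the distribution functions of the eigenvalues and of $\mu_{sc}$ by $n_N$ and $n_{sc}$. We put $m_{sc}(z)=\int(x-z)^{-1}\mu_{sc}(dx)$, and we fix
\[
\ell=4/\lceil N^{1/1000}\rceil .
\]

\begin{proposition}\label{prop:large}
The following estimates hold uniformly over the modifications of $X$. For every $\gamma>0$, w.o.p.\ $\|X\|\le4$ and $\max_{i,j}|G_{ij}(z)|\le2$ for all $\Im z\ge N^{-1+\gamma}$. Moreover,
\begin{equation}\label{apriori}
\max_k\|u_k\|_\infty^2\prec\frac1N,\quad \|n_N-n_{sc}\|_\infty\prec\frac1N,\quad \|L_{1/N}\|\prec1,\quad \E\|M_\ell\|\le C.
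\end{equation}
\end{proposition}

\begin{proof}
Fix $\delta\le1/100$. Represent each entry, after its change of sign, as $(1-\iota_{ij})H'_{ij}+\iota_{ij}H''_{ij}$, where the three families are independent. Here $H'_{ij}$ and $H''_{ij}$ have the law of the entry conditioned to be at most $N^{-\delta}$, respectively larger than $N^{-\delta}$, in absolute value, and $\iota_{ij}\in\{0,1\}$. The probability that $\iota_{ij}=1$ is $O(N^{-2+4\delta})$ off the diagonal and $O(N^{-1+2\delta})$ on it.

Centering and rescaling $H'$ gives a matrix $H\in\mathcal H_\delta$. By \eqref{moments}, $\|H'-H\|\le CN^{-1+3\delta}$ w.o.p. Let $G'$ be the resolvent of $H'$, and let $|E|\le5$ and $\eta_0:=N^{-1+20\delta}\le\eta\le1$. We use Theorem \ref{thm:LY}, the Neumann series and the Ward identity $\sum_j|G_{ij}|^2=\Im G_{ii}/\eta$. They give, w.o.p.,
\[
|G'_{ij}-\delta_{ij}m_{sc}|\le N^{-\delta/2}.
\]

The modification of $X$ equals $H'+B$, where $B$ is supported on $S\times S$. The set $S$ consists of the indices of the entries with $\iota_{ij}=1$ and at most four further indices. It is independent of $H'$, and $|S|\le N^{5\delta}$ w.o.p. If $\mathcal J$ is a set of at most $N^{1-7\delta}$ indices, the expected number of entries with $\iota_{ij}=1$ and $i\in\mathcal J$ is $O(N^{-3\delta})$. This number is therefore at most $C_D$ with probability $1-O(N^{-D})$.

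Taking $\mathcal J=\{i\}$ shows that each row of $B$ has boundedly many nonzero entries. Thus $\|B\|\le1/10$ w.o.p. Next take $\mathcal J=\{j:|G'_{ij}|\ge N^{-6\delta}\}$, which has $O(N^{1-8\delta})$ elements by the Ward identity. We get, w.o.p.,
\begin{equation}\label{rowsum}
\max_i\sum_{j\in S\setminus\{i\}}|G'_{ij}|\le N^{-\delta/3}.
\end{equation}
By a grid argument, this holds simultaneously in $z$. In particular $\|G'_{SS}\|\le1+o(1)$, and
\[
G=G'-G'TG',\qquad T=B(I+G'_{SS}B)^{-1},\qquad\|T\|\le1/5 .
\]
Together with \eqref{rowsum}, this gives $|G_{ij}|\le2$. The bound is trivial for $|E|>5$ or $\eta>1$. Since $\delta$ is arbitrary and $u_k(i)^2\le\eta\Im G_{ii}(\lambda_k+i\eta)$, the first estimate in \eqref{apriori} follows. The second follows from Theorem \ref{thm:LY}, the bound on $\|H'-H\|$, and $\operatorname{rank}B\le N^{5\delta}$.

Let $K_S=\sum_{x\in S}K_x$, formed with $G'$. By \eqref{Kx},
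\begin{equation}\label{dom}
\Im G\preceq\Im G'+K_S\preceq CN^{5\delta}(\log N)|G'|.
\end{equation}
Then \eqref{mono}, \eqref{dyadic}, \eqref{stable} and Proposition \ref{prop:small} give $\fm_{\eta_0}(X)\prec N^{10\delta}$. Hence $\|L_{1/N}\|\le N\eta_0\|L_{\eta_0}\|\prec N^{30\delta}$, which proves the third estimate.

For the last one, take $\delta=1/100$ and $\eta=\ell$. Split a unit vector $A\in\mathcal D$ as $A_1+A_2$, with supports in $S$ and in its complement. Since $\|G_{SS}\|\le C$, the Schur test gives $\T(\Im G,\Im G)(A_1)\le C$. For $i\notin S$ we have $(K_S)_{ii}\le N^{-2\delta/3}$ by \eqref{rowsum}. Also $\|K_S\|+\|G'\|\le2\ell^{-2}$. Thus \eqref{dom} yields
\[
\T(\Im G,\Im G)(A_2)\le\T(\Im G',\Im G')(A_2)+C\ell^{-2}N^{-2\delta/3},
\]
and the last term tends to zero. Finally, $A_2$ differs from an element of $\mathcal D$ by $tI$ with $t^2\le|S|/N^2$, and $\T(\Im G',\Im G')(tI)\le|S|/(N\ell^2)\to0$. Therefore $\|M_\ell(X)\|\le C\fm_\ell(H')$ w.o.p. We conclude by \eqref{stable} and Proposition \ref{proposition-dummy}.
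\end{proof}

\begin{lemma}\label{lem:gap}
For fixed $0<\tau<1/2$, all large $N$ and all $k<N$, the matrix $X$ satisfies $\P(\lambda_{k+1}-\lambda_k\le N^{-1-\tau})\le N^{-\tau/2}$.
\end{lemma}

\begin{proof}
The argument is that of \cite{NTV}. Delete row and column $i$. Let $x$ be the deleted column without its diagonal entry, and let $v$ be a unit eigenvector of the minor for its $k$th eigenvalue. The eigenvalue equation and interlacing give
\[
|u_k(i)|\,|\langle v,x\rangle|\le\lambda_{k+1}-\lambda_k .
\]
By \eqref{apriori}, w.o.p.\ at least $N^{1-\epsilon}$ indices $i$ satisfy $u_k(i)^2\ge1/(2N)$. If the gap is at most $N^{-1-\tau}$, each of them satisfies $\sqrt N|\langle v,x\rangle|\le\sqrt2N^{-\tau}$.

The vectors $v$ and $x$ are independent. Also $\|v\|_\infty\prec N^{-1/2}$, by Proposition \ref{prop:large} applied to the rescaled minor. By the Berry--Esseen theorem, for each $i$ the last event has probability $O(N^{-\tau})$. Markov's inequality bounds the probability in question by $O(N^{\epsilon-\tau})$.
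\end{proof}

\section{\bf Rotations of the Eigenvectors}\label{sec:rot}

Define $\bar\lambda_k\in(-2,2]$ by $n_{sc}(\bar\lambda_k)=k/N$. Partition $(-2,2]$ into intervals $I_w$ of length $\ell$, and call $w=\{k:\bar\lambda_k\in I_w\}$ a \emph{window}. Put
\[
n_w=|w|\ge cN\ell^{3/2},\qquad \rho_w=\frac{n_w}{N\ell}\le C .
\]
We discard the first and the last window; from now on $w$ runs over the others. By \eqref{apriori}, w.o.p.\ $|\lambda_k-\bar\lambda_k|\le N^{-1/2}$ in all remaining windows. In particular, $|\lambda_k-\lambda_l|\le2\ell$ for $k,l\in w$.

Let $\tau>0$ be a small constant, to be fixed below, and let $r=\lceil N^{\tau/10}\rceil$. From each window draw $2r\lfloor n_w/4r\rfloor$ indices uniformly without replacement, independently of $X$ and of the other windows. Cut the resulting sequence into consecutive \emph{blocks} $\fb$ of length $2r$, and cut each block into $r$ consecutive \emph{pairs}. We write $\rho_\fb=\rho_w$ for $\fb\subset w$.

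\begin{lemma}\label{lem:sample}
Let $Q_{kl}=Q_{lk}$ be nonnegative forms on $\mathcal D$, independent of the blocks, with $\|\sum_lQ_{kl}\|\le h$ for all $k$. For every $\epsilon>0$, w.o.p.,
\[
\Big\|\sum_\fb\rho_\fb\sum_{k\ne l\in\fb}Q_{kl}\Big\|\le\frac{Cr}{N\ell}\Big\|\sum_w\sum_{k,l\in w}Q_{kl}\Big\|+N^\epsilon h .
\]
\end{lemma}

\begin{proof}
When an index $k$ is drawn, add $\rho_w\sum_lQ_{kl}$, where $l$ runs over the earlier indices of its block. This increment has norm at most $Ch$. At most half of the window is drawn, so each value of $k$ has conditional probability at most $2/n_w$. Each index serves as an earlier index at most $2r$ times. The sum of the conditional means is therefore dominated by $\frac{4r}{N\ell}\sum_w\sum_{k,l\in w}Q_{kl}$. Apply Theorem \ref{thm:freedman}.
\end{proof}

We switch off the blocks that contain a nearly multiple eigenvalue. Let
\[
R_k=\sum_{l\ne k}\frac{u_lu_l^T}{N(\lambda_k-\lambda_l)},\qquad \chi_\fb=\prod_{k\in\fb}\chi\big(N^{-2\tau}\Tr R_k^2\big).
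\]
Here $\chi:[0,\infty]\to[0,1]$ is smooth, equals $1$ on $[0,1/2]$, and vanishes on $[1,\infty]$. We put $\Tr R_k^2=\infty$ if $\lambda_k$ is multiple. Then $\chi_\fb$ is a smooth function of the matrix. On its support, each $\lambda_k$ with $k\in\fb$ is at distance at least $N^{-1-\tau}$ from the other eigenvalues.

If both gaps next to $\lambda_k$ exceed $N^{-1-\tau/2}$, then $\Tr R_k^2\prec N^\tau$ by \eqref{apriori}. Lemma \ref{lem:gap} thus gives
\begin{equation}\label{off}
\P(\chi_\fb\ne1)\le5rN^{-\tau/4}\le N^{-\tau/8}.
\end{equation}

\begin{proposition}\label{prop:rot}
If $\tau$ is a sufficiently small constant, then the form
\[
\M(A)=N\sum_\fb\rho_\fb\chi_\fb\sum_{\text{\rm pairs }(k,l)\text{ \rm in }\fb}(A_{kk}-A_{ll})^2
\]
satisfies $\E\|\M\|\le C$.
\end{proposition}

Let $U_\fb$ be the $N\times2r$ matrix of eigenvectors of the block $\fb$. For $O=(O_\fb)\in\prod_\fb SO(2r)$, define $\M(X,O)$ by replacing each $U_\fb$ with $U_\fb O_\fb$ in $\M$. Let $\Phi(X,O)$ be the Schatten $q$-norm of $I+\M(X,O)$, where again $q=\lceil\log N\rceil$. We first bound it for a uniformly random rotation.

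\begin{lemma}\label{lem:haar}
If $O$ is Haar distributed and independent of $X$ and the blocks, then $\E\Phi(X,O)\le C$.
\end{lemma}

\begin{proof}
We bound $\chi_\fb$ by $1$. The signs of the eigenvectors play no role, so we may take $O_\fb$ Haar distributed on $O(2r)$. Rotating each pair by $\pi/4$ preserves the Haar measure and turns $A_{kk}-A_{ll}$ into $2A_{kl}$. By Lemma \ref{lem:gauss} and Jensen's inequality, it suffices to bound the expected norm of the form
\[
\sum_jN\rho_j\langle g_j,Ag_j'\rangle^2 .
\]
Here $j$ runs over the pairs and $\rho_j=\rho_\fb$ for the block $\fb$ containing $j$. Given $X$ and the blocks, the $g_j,g_j'$ are independent centered Gaussian vectors with covariance $\Pi_\fb/2r$, where $\Pi_\fb=U_\fb U_\fb^T$.

Condition also on the $g_j'$. The form is then $YY^T$, where $Y$ has independent Gaussian columns in $\mathcal D$ with covariance forms
\[
C_j(A)=\frac{N\rho_j}{2r}|\Pi_\fb Ag_j'|^2 .
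\]
We estimate the three terms in Theorem \ref{thm:BBH}. First, by \eqref{apriori},
\[
\|C_j\|\le CNr^{-1}\|g_j'\|_\infty^2\prec r^{-1}.
\]

Second, the bound on the resolvent entries gives $\sum_{k\in w}u_k(i)^2\le C\ell$ w.o.p. Apply the scalar case of Theorem \ref{thm:freedman} to the $2r$ draws that form $\fb$. We get $\max_i(\Pi_\fb)_{ii}\le Cr/(N\rho_\fb)+N^{\epsilon-1}$ w.o.p. Since $|g_j'|^2\le2$ w.o.p.,
\[
\Tr C_j\le\frac{N\rho_j}{2r}\sum_i(\Pi_\fb)_{ii}\,g_j'(i)^2\le C .
\]

Third, the expectation over the $g_j'$ is
\[
\sum_j\E C_j(A)=\frac N{4r}\sum_\fb\rho_\fb\sum_{k,l\in\fb}A_{kl}^2 .
\]
The terms with $k=l$ contribute at most $Cr^{-1}L_{1/N}(A)$. For the others use Lemma \ref{lem:sample} with $Q_{kl}(A)=A_{kl}^2$. We have $h\prec1/N$, because $\sum_lA_{kl}^2=|Au_k|^2$. By \eqref{Mform}, $\sum_w\sum_{k,l\in w}A_{kl}^2\le C\ell M_\ell(A)$. Thus $\|\sum_j\E C_j\|\le C\|M_\ell\|+1$ w.o.p. Theorem \ref{thm:freedman}, applied to the independent forms $C_j\mathbf 1(\|C_j\|\le r^{-1/2})$, gives
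\[
\Big\|\sum_jC_j\Big\|\le C\|M_\ell\|+C\quad\text{w.o.p.}
\]
All these quantities have polynomially bounded moments. The lemma now follows from Theorem \ref{thm:BBH} and $\E\|M_\ell\|\le C$.
\end{proof}

We next interpolate between the identity and the Haar measure. For $k<l$ in the same block, rotate $u_k$ and $u_l$ in their plane and keep the eigenvalues fixed. The generator of this rotation is the vector field
\[
V_{kl}=(\lambda_k-\lambda_l)(u_ku_l^T+u_lu_k^T)
\]
on the space of symmetric matrices. It is locally defined, up to sign, where $\lambda_k$ and $\lambda_l$ are simple. We write $V_{kl}F$ for the derivative of $F$ along it. By the Weyl integration formula the rotation preserves the Lebesgue measure, so $\operatorname{div}V_{kl}=0$. Also $\Tr(XV_{kl})=0$.

Let $O(s)$ be the Brownian motion on $\prod_\fb SO(2r)$ that starts at the identity and is generated by the sum of the squares of the elementary rotations. Put $\Phi_s(X)=\E_{O(s)}\Phi(X,O(s))$. The law of $O(s)$ is invariant under conjugation by diagonal sign matrices, so $\Phi_s$ does not depend on the signs of the eigenvectors. Define
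\[
\W=\sum_\fb\sum_{k<l\in\fb}(V_{kl}\Phi_s)\,V_{kl},
\]
where a block with $\chi_\fb=0$ contributes zero. Because of the cutoffs, $\W$ is a globally defined smooth vector field. The heat equation and the properties of $V_{kl}$ give
\begin{equation}\label{heat}
\partial_s\Phi_s=\operatorname{div}\W=\sum_{a\le b}\partial_{ab}\W_{ab},\qquad \Tr(X\W)=0,\qquad \W(J_aXJ_a)=J_a\W(X)J_a.
\end{equation}

\begin{lemma}\label{lem:der}
There is an absolute constant $C_0$ with the following property. Uniformly in $s,a,b$, in the modification of $X$, and in the derivative $\partial^\nu$ of order $0\le|\nu|\le5$ in the matrix entries, w.o.p.
\[
|\partial^\nu\W_{ab}|\le\mathcal B:=\ell N^{-1+C_0\tau}.
\]
The left side is always bounded by a fixed power of $N$.
\end{lemma}

\begin{proof}
Put $\varpi_{kl}=(1+N|\lambda_k-\lambda_l|)^{-1}$. By \eqref{apriori}, $\max_k\sum_l\varpi_{kl}\prec1$. Consider an index $k\in\fb$ at a matrix in the support of $\chi_\fb$, and let $P_k=u_ku_k^T$. Let $\partial$ be the derivative in one entry, and put $\Xi=N\partial X$. First order perturbation theory (see \cite{TV}) gives
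\begin{gather*}
\partial u_k=R_k\Xi u_k,\qquad N\partial\lambda_k=\Tr P_k\Xi,\\
\partial R_k=R_k(\Xi-N\partial\lambda_k)R_k-P_k\Xi R_k^2-R_k^2\Xi P_k .
\end{gather*}
In the eigenbasis, the entries of $\Xi$ are $\prec1$. The matrices $R_k$ and $P_k$ are diagonal, with $l$th entry at most $2N^\tau\varpi_{kl}$ in absolute value. Repeated differentiation produces products in which any two factors $\Xi$ are separated by $R_k$ or $P_k$. Therefore, w.o.p.,
\[
|\langle\partial^\nu u_k,u_l\rangle|\le N^{C\tau}\varpi_{kl},\qquad|\partial^\nu\chi_\fb|\le N^{C\tau},\qquad
|\partial^\nu\lambda_k|\le N^{-1+C\tau},
\]
the last bound for $|\nu|\ge1$. For $k,l\in\fb$ it follows that
\begin{equation}\label{derV}
|\partial^\nu(V_{kl})_{ab}|\le\ell N^{-1+C\tau},\qquad
|\partial^\nu A_{kl}|^2\le N^{C\tau}Q_{kl}(A),
\end{equation}
where $Q_{kl}(A)=\sum_{k',l'}\varpi_{kk'}\varpi_{ll'}A_{k'l'}^2$.

We claim that $\mathcal S=N\sum_\fb\rho_\fb\sum_{k,l\in\fb}Q_{kl}$ satisfies $\|\mathcal S\|\prec r$. Since $\sum_k\varpi_{kk'}\varpi_{kl'}\prec\varpi_{k'l'}$, the terms with $k=l$ contribute $\prec\|L_{1/N}\|\prec1$. For the other terms we use Lemma \ref{lem:sample}, in which $h\prec1/N$ as before. We have
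\[
\sum_w\sum_{k,l\in w}\varpi_{kk'}\varpi_{ll'}\prec\frac{\ell}{\ell+|\lambda_{k'}-\lambda_{l'}|}.
\]
This is clear if $d=|\lambda_{k'}-\lambda_{l'}|\le10\ell$. Otherwise one of the two factors is at most $4/(Nd)$; we sum that factor over at most $CN\ell$ indices of a window, and the other over all indices. Hence $\|\sum_w\sum_{k,l\in w}Q_{kl}\|\prec\ell\|L_\ell\|\prec\ell$, and the claim follows.

For fixed $O$, put
\[
\mathcal N=\sum_\fb\sum_{k<l\in\fb}(V_{kl})_{ab}\,V_{kl}\M(X,O).
\]
Then $\W_{ab}=\E_{O(s)}\,d\Phi[\mathcal N]$, where $d\Phi$ is the differential of the Schatten norm at $I+\M(X,O)$. The contribution of a block to $\M(X,O)$ is $N\rho_\fb\chi_\fb$ times a quadratic polynomial in $(A_{kl})_{k,l\in\fb}$, whose coefficients depend only on $O$ and are at most $r^C$. The same is true for $V_{kl}\M(X,O)$, to which only one block contributes. By \eqref{derV} and the bound on $\mathcal S$, w.o.p.\ and for all $O$,
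\[
\|\partial^\nu\M(X,O)\|\le N^{C\tau},\qquad\|\partial^\nu\mathcal N\|\le\ell N^{-1+C\tau}.
\]
The chain rule and Lemma \ref{lem:schatten} with $p=1$ give the first assertion. The second follows from the same formulas, since $\|R_k\|\le N^\tau$ on the support of the cutoff and $\|X\|\le N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rot}]
By \eqref{heat},
\[
\frac d{ds}\E\Phi_s=\sum_{a<b}\E\big[\partial_{ab}\W_{ab}-NX_{ab}\W_{ab}\big]+\sum_a\E\Big[\partial_{aa}\W_{aa}-\frac N2X_{aa}\W_{aa}\Big].
\]
Expand each term around the value $0$ of the corresponding entry, with the remainder in integral form. All matrices that occur are modifications of $X$, so Lemma \ref{lem:der} applies. By \eqref{moments}, each diagonal term is $O(\mathcal B)$. For $a<b$, expansion to second order gives
\begin{equation}\label{stein}
\E\big[\partial_{ab}\W_{ab}-NX_{ab}\W_{ab}\big]=-\frac N2\,\E X_{ab}^3\;\E F(X^{ab\to0})+O(\mathcal B/N),
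\end{equation}
where $F=\partial_{ab}^2\W_{ab}$.

By \eqref{heat}, $F(J_aXJ_a)=-F(X)$. Change the signs of the entries $ac$, $c\ne a,b$, one at a time. This preserves their second moments, and their means are $O(N^{-2})$. By Taylor's formula and Lemma \ref{lem:der}, each step changes $\E F$ by $O(N^{-3/2}\mathcal B)$. Hence $|\E F(X^{ab\to0})|\le CN^{-1/2}\mathcal B$. Since $N\E X_{ab}^3=O(N^{-1/2})$, the whole of \eqref{stein} is $O(\mathcal B/N)$. Thus
\[
\Big|\frac d{ds}\E\Phi_s\Big|\le CN\mathcal B=C\ell N^{C_0\tau}.
\]

Fix $\tau$ with $(C_0+1)\tau<1/1000$. Then $\E\Phi_0=\E\Phi_s+o(1)$ for $s=N^\tau$. The group $\prod_\fb SO(2r)$ has Ricci curvature bounded below by a positive constant. Its diameter and the Lipschitz constant of $\Phi(X,\cdot)$ are bounded by a power of $N$. By the Bakry--\'Emery gradient estimate \cite{BGL}, $\Phi_s$ differs from the Haar average of $\Phi(X,\cdot)$ by at most $N^Ce^{-cs}$. Since $\|\M\|\le\Phi_0$, Lemma \ref{lem:haar} finishes the proof.
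\end{proof}

\section{\bf Fluctuations of Matrix Entries of Rough Functions}\label{sec:fluct}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
It suffices to bound the expectation for the conditioned matrix $X$. For $v\in\R^N$ put
\[
\Delta(v)=\frac1{\sqrt N}\sum_i\Big|\sum_kv_k\Big(u_k(i)^2-\frac1N\Big)\Big|.
\]
By Cauchy--Schwarz and $N\sum_kA_{kk}^2\le L_{1/N}(A)$,
\begin{equation}\label{crude}
\Delta(v)\le\sup_{A\in\mathcal D,\ |A|=1}\sum_kv_kA_{kk}\le\|L_{1/N}\|^{1/2}\Big(\frac1N\sum_kv_k^2\Big)^{1/2}.
\end{equation}
Let $f$ be as in the theorem, let $f_k=f(\lambda_k)$, and let $\bar f_w$ be the average of $f_k$ over $w$. Windows at distance at least $\varepsilon^2$ from $\pm2$ have $\rho_w\ge c\varepsilon$. Treating the other windows by $|f_k|\le1$, we get for large $N$
\begin{equation}\label{star}
|f|_*^2:=\sum_w\frac{\ell}{n_w}\sum_{k\in w}f_k^2\le C\varepsilon^2 .
\end{equation}
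Put $\eta=\ell^2$ and $\phi=\sum_w\bar f_w\mathbf 1_{I_w}$, so that $\|\phi\|_2\le|f|_*$. Let $\phi_\eta$ be the convolution of $\phi$ with the Poisson kernel of width $\eta$. We decompose
\[
f_k=v_k^{(1)}+v_k^{(2)}+v_k^{(3)}.
\]
Here $v_k^{(1)}=f_k-\bar f_w$ for $k\in w$, $v_k^{(1)}=0$ in the discarded windows, and $v_k^{(2)}=\phi_\eta(\lambda_k)$.

\emph{The term $v^{(3)}$.} All but $O(N\ell^{1/2})$ indices belong to a window $w$ and have $\bar\lambda_k$ at distance at least $2\ell^{3/2}$ from the endpoints of $I_w$. W.o.p.\ these satisfy $|v_k^{(3)}|\le C\eta\ell^{-3/2}=C\ell^{1/2}$, for all $f$. The remaining coordinates are bounded. By \eqref{crude} and \eqref{apriori}, $\E\sup_f\Delta(v^{(3)})\to0$.

\emph{The term $v^{(1)}$.} Each pair drawn from $w$ is uniformly distributed, and there are at least $n_w/5$ such pairs. Write $\E_\fb$ for the expectation over the blocks. Then
\[
\sum_{k\in w}(f_k-\bar f_w)A_{kk}=c_w\,\E_\fb\sum_{\text{pairs }(k,l)\text{ in }w}(f_k-f_l)(A_{kk}-A_{ll}),\qquad0<c_w\le3 .
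\]
Let $\mathfrak n$ be the number of pairs in blocks with $\chi_\fb\ne1$. Apply Cauchy--Schwarz separately to these pairs and to the others:
\[
\Delta(v^{(1)})\le C\,\E_\fb\Big[|f|_*\|\M\|^{1/2}+(\mathfrak n/N)^{1/2}\|L_{1/N}\|^{1/2}\Big].
\]
Proposition \ref{prop:rot}, \eqref{off}, \eqref{apriori} and \eqref{star} give $\E\sup_f\Delta(v^{(1)})\le C\varepsilon+o(1)$.

\emph{The term $v^{(2)}$.} Let $n=\lceil\ell^{-5}\rceil$ and $z=E+i\eta$. An average over all indices is the mean of the averages over subsets of size $n$. By exchangeability,
\[
\E\sup_f\Delta(v^{(2)})\le\E\sup_\phi\frac1n\sum_{i\le n}\Big|\int_{-2}^2\phi(E)\sqrt N\,\Im\big(G_{ii}(z)-\tr G(z)\big)\,dE\Big|,
\]
where the supremum is over $\|\phi\|_\infty\le1$ and $\|\phi\|_2\le C\varepsilon$.

Let $G'$ be the resolvent of the minor obtained by deleting the first $n$ rows and columns, and let $g'=N^{-1}\Tr G'$. Let $x_i\in\R^{N-n}$ consist of the last $N-n$ entries of column $i$. By \eqref{moments}, for every complex matrix $F$ independent of $x_i,x_j$,
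\begin{equation}\label{quad}
\E\Big|x_i^TFx_j-\frac{\delta_{ij}}N\Tr F\Big|^2\le\frac C{N^2}\Tr F^*F .
\end{equation}
By the Schur complement formula, the upper left $n\times n$ corner $\widehat G$ of $G$ is
\[
\widehat G=(m_{sc}^{-1}-Y)^{-1}=m_{sc}I+m_{sc}^2Y+m_{sc}^2Y^2\widehat G,\qquad Y_{ij}=x_i^TG'x_j-X_{ij}-\delta_{ij}m_{sc}.
\]
Interlacing and \eqref{apriori} give $|g'-m_{sc}|+|\tr G-m_{sc}|\prec n/(N\eta)$. Also $\|\widehat G\|\le1/\eta$, and $\E\|Y\|^2\le Cn^2/(N\eta^2)$ by \eqref{quad}. Hence $\sqrt N\Im(G_{ii}-\tr G)$ differs from
\[
\zeta_i(E)=\sqrt N\,\Im\big[m_{sc}^2\,(x_i^TG'x_i-g'-X_{ii})\big]
\]
by $O(N^{-1/2+\epsilon}n^2\eta^{-3})=o(1)$ in $L^1(\P)$, uniformly in $E$.

Given the minor, the $\zeta_i$ are i.i.d.\ elements of $L^2[-2,2]$, and $\E\|\zeta_1\|_2^2\le C\eta^{-2}$. The symmetrization and contraction inequalities \cite[Lemma 6.3, Theorem 4.12]{LT} give, conditionally on the minor,
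\[
\E\sup_{\|\phi\|_2\le1}\frac1n\sum_{i\le n}|\langle\phi,\zeta_i\rangle|\le\sup_{\|\phi\|_2\le1}\E|\langle\phi,\zeta_1\rangle|+\frac{C}{\eta\sqrt n}.
\]
The last term tends to zero. By \eqref{quad}, for $\|\phi\|_2\le1$,
\[
\E\langle\phi,\zeta_1\rangle^2\le C+\frac CN\sum_k|\psi_\eta(\lambda_k')|^2,\qquad
\psi_y(x)=\int_{-2}^2\frac{\phi(E)\,m_{sc}(E+i\eta)^2}{x-E-iy}\,dE,
\]
where the $\lambda_k'$ are the eigenvalues of the minor. By Plancherel's theorem $\|\psi_{\eta/2}\|_2\le2\pi$. The function $\psi_\eta$ is the Poisson average of $\psi_{\eta/2}$ of width $\eta/2$. Jensen's inequality therefore gives
\[
\frac1N\sum_k|\psi_\eta(\lambda_k')|^2\le C\sup_E\Im g'(E+i\eta/2).
\]
The right side has bounded expectation, by interlacing and Proposition \ref{prop:large}. Thus $\E\sup_f\Delta(v^{(2)})\le C\varepsilon+o(1)$, and the proof is complete.
\end{proof}

We will also use the following consequence of \eqref{apriori}. If $f$ has finite $p$-variation near $[-2,2]$ and $1\le p<2$, then
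\begin{equation}\label{trace}
\sqrt N\Big(\tr f(X_N)-\int f\,d\mu_{sc}\Big)\to0\quad\text{in probability.}
\end{equation}
To see this, let $\lambda(t)$ and $\bar\lambda(t)$ be the quantile functions of $n_N$ and $n_{sc}$, and put $h=N^{-1+\epsilon}$. With probability tending to one, $f$ is uniformly bounded on the spectrum and $\bar\lambda(t-h)\le\lambda(t)\le\bar\lambda(t+h)$ for $h<t<1-h$. Divide $[0,1]$ into intervals of length $h$. Let $o_j$ be the oscillation of $f\circ\bar\lambda$ on the union of the $j$th interval and its neighbors. Then $\sum_jo_j^p\le C$, and H\"older's inequality gives
\[
\int_0^1|f(\lambda(t))-f(\bar\lambda(t))|\,dt\le Ch+h\sum_jo_j\le Ch^{1/p}.
\]
For small $\epsilon$ this is $o(N^{-1/2})$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\|X_N\|\to2$ in probability, we may assume that $f$ has compact support and $|f|\le1/2$. Given $\varepsilon>0$, choose $\varphi\in C_c^\infty(\R)$ with $|\varphi|\le1/2$ such that $g=f-\varphi$ satisfies $\int g^2d\mu_{sc}\le\varepsilon^4$. Then
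\[
\E\tr g^2(X_N)\to\int g^2d\mu_{sc}.
\]
This follows from the semicircle law if $f$ is almost everywhere continuous. Under the alternative assumption it follows from the semicircle law and Lusin's theorem.

By Markov's inequality, $\P(\tr g^2(X_N)>\varepsilon^3)\le\varepsilon+o(1)$. The event $\Omega_N\cap\{\tr g^2(X_N)\le\varepsilon^3\}$ is invariant under permutations of the indices. Hence exchangeability and Theorem \ref{thm:unif} for $i=j$, and \eqref{offdiag} for $i\ne j$, give
\[
\limsup_{N\to\infty}\E\min\Big(1,\sqrt N\big|g(X_N)_{ij}-\delta_{ij}\tr g(X_N)\big|\Big)\le C\varepsilon .
\]
The theorem holds for $\varphi$, by \cite[Theorem 2.3]{PRS} and \eqref{trace}. The parameters $\omega,\alpha,\beta$ of the limiting law are continuous on $L^2(\mu_{sc})$. Letting $\varepsilon\to0$ proves the theorem for $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:center}]
A function of finite $p$-variation is bounded and has at most countably many discontinuities. So (i) follows from Theorem \ref{thm:main} and \eqref{trace}.

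We turn to (ii), where $X=X_N$ for large $N$. Let $\mathbb F$ be the real closed field of real numbers algebraic over $\mathbb Q(\pi)$. Since $\pi$ is transcendental, there is a derivation $\mathsf d$ of $\mathbb F$ with $\mathsf d\pi=1$. The matrix $D=\mathsf dW_N$ is diagonal, with independent signs on the diagonal. The orthonormal eigenvectors can be chosen in $\mathbb F^N$. Applying $\mathsf d$ to $W_Nu_k=\sqrt N\lambda_ku_k$ and taking the inner product with $u_k$, we get
\[
d_k:=\mathsf d(\sqrt N\lambda_k)=\langle u_k,Du_k\rangle .
\]
Thus $\sum_kd_k=\Tr D$. Separating the traceless part of $D$ and using \eqref{apriori}, we also have
\[
\sum_kd_k^2\le\frac2N(\Tr D)^2+2\|L_{1/N}\|\prec1 .
\]

On the finite set of possible eigenvalues of $X_N$ in $[-4,4]$, define $g_N(\lambda)=N^{1/4}\mathsf d(\sqrt N\lambda)$ if this number lies in $[-1,1]$, and $g_N(\lambda)=0$ otherwise. The indices with $|d_k|>N^{-1/4}$ contribute $\prec N^{1/4}$ to $\sum_kd_k$. Hence
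\[
N^{1/4}\tr g_N(X_N)=N^{-1/2}\Tr D+o(1)
\]
in probability, and the right side converges in distribution to $N(0,1)$.

Points have zero capacity in $H^{1/2}(\R)$: there are smooth bumps of height one with arbitrarily small support and arbitrarily small $H^{1/2}$ norm. We can therefore extend $g_N$ to a smooth function supported in $[-5,5]$ with $\|g_N\|_\infty\le1$ and $\|g_N\|_{H^{1/2}}\le1$. Put
\[
f=\sum_jN_j^{-1/8}g_{N_j},
\]
where the $N_j$ are chosen inductively to grow so fast that two conditions hold. First, $\sqrt{N_j}\sum_{i>j}N_i^{-1/8}\le1$. Second, for the smooth function $f_j=\sum_{i<j}N_i^{-1/8}g_{N_i}$, the left side of \eqref{trace} at $N=N_j$ is at most $1$ in absolute value with probability at least $1-1/j$.

Then $f$ is continuous, has compact support, and belongs to $H^{1/2}$. Along $N=N_j$,
\[
N^{-1/8}\sqrt N\Big(\tr f(X_N)-\int f_j\,d\mu_{sc}\Big)
\]
converges in distribution to $N(0,1)$. By Theorem \ref{thm:main}, the same holds with $f(X_N)_{11}$ in place of $\tr f(X_N)$. So no deterministic centering makes $\sqrt Nf(X_N)_{11}$ tight.
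\end{proof}

\section{\bf Appendix}

The first tool is the local semicircle law of \cite{EKYY}, together with the rigidity estimate of Lee and Yin, in the form given in \cite[Lemma 3.1, Theorem 3.6]{LY}.

\begin{theorem}\label{thm:LY}
Uniformly in $H\in\mathcal H_\delta$, we have $\|H\|\le3$ w.o.p.\ and $\|n_N-n_{sc}\|_\infty\prec N^{-1}$. For every $\gamma>0$, simultaneously for $|E|\le5$ and $N^{-1+\gamma}\le\eta\le1$,
\[
\max_{i,j}|G_{ij}(z)-\delta_{ij}m_{sc}(z)|\prec N^{-\delta}+(N\eta)^{-1/2}.
\]
\end{theorem}

The next statement is Tropp's matrix Freedman inequality \cite[Theorem 1.2]{Tr} applied to $Z_j-\E_{j-1}Z_j$. The predictable variation of these differences is at most $h\mu$.

\begin{theorem}\label{thm:freedman}
Let $Z_j\succeq0$ be a finite adapted sequence of $d\times d$ matrices with $\|Z_j\|\le h$ and $\|\sum_j\E_{j-1}Z_j\|\le\mu$ almost surely. Then, for $t>0$,
\[
\P\Big(\Big\|\sum_jZ_j\Big\|>2\mu+3th\Big)\le d\,e^{-t}.
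\]
\end{theorem}

The following is a special case of \cite[Corollary 2.2, Lemma 2.5]{BBH}.

\begin{theorem}\label{thm:BBH}
Let $Y$ be a real matrix with at most $N$ rows and columns. If its columns are independent centered Gaussian vectors with covariances $C_j$, then
\[
\E\|Y\|^2\le C\Big(\Big\|\sum_jC_j\Big\|+\max_j\Tr C_j+(\log N)^3\max_j\|C_j\|\Big).
\]
\end{theorem}

We pass from Haar matrices to Gaussian matrices by a device of Marcus and Pisier \cite{MP}.

\begin{lemma}\label{lem:gauss}
Let $\Gamma,\Gamma'$ be independent $n\times n$ matrices with i.i.d.\ $N(0,1/n)$ entries, and let $\Gamma=OS$ be the polar decomposition. Then $O$ is Haar distributed on $O(n)$, and for all symmetric $B$,
\[
\E[\Gamma^TB\Gamma\mid O]=c_nO^TBO+c_n'(\Tr B)I,
\]
where $c_n\ge1/2$ for large $n$. For traceless $B$ we have
\[
c_nO^TBO=\E[\Gamma^TB\Gamma-\Gamma'^TB\Gamma'\mid O],
\]
and the matrix inside the expectation has, jointly in $B$, the law of $\Gamma^TB\Gamma'+\Gamma'^TB\Gamma$.
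\end{lemma}

\begin{proof}
The matrices $O$ and $S$ are independent, and the law of $S$ is invariant under orthogonal conjugation. Hence $\E SBS=c_nB+c_n'(\Tr B)I$, with $c_n=\E(S_{11}S_{22}+S_{12}^2)$. Since $\E S_{11}^2\le1$, the quarter circle law gives
\[
\E S_{11}S_{22}=\E\big(n^{-1}\Tr S\big)^2+O(1/n)\to(8/3\pi)^2>1/2 .
\]
The last assertion follows by replacing $\Gamma,\Gamma'$ with $(\Gamma\pm\Gamma')/\sqrt2$.
\end{proof}

Finally, we estimate the derivatives of a Schatten norm.

\begin{lemma}\label{lem:schatten}
Let $\mathbf M\succeq I$ have dimension at most $N^2$, let $q=\lceil\log N\rceil$, and put $\Phi=(\Tr\mathbf M^q)^{1/q}$. For fixed $p,n\ge1$ and symmetric $D_1,\dots,D_n$,
\[
|d^n\Phi^p[D_1,\dots,D_n]|\le Cq^n\Phi^{p-n}\prod_j\|D_j\|.
\]
If $\pm D_j\preceq B$ for all $j$ and $\|B\|\le L$, then the left side is at most
\[
Cq^n\Phi^{p-n}L^n\max_{1\le j\le n}\big(L^{-1}\Tr\Lambda_jB\big)^{1/2n},\qquad\Lambda_j=\frac{\mathbf M^{q-j}}{\Tr\mathbf M^{q-j}}.
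\]
\end{lemma}

\begin{proof}
Let $Z=\Tr\mathbf M^q$. The ratio $d^n\Phi^p/\Phi^p$ is a polynomial with bounded coefficients in the ratios $d^jZ/Z$, $1\le j\le n$. Each of these is a sum of at most $q^j$ terms of the form
\[
\frac{\Tr\mathbf M^{q-j}}{Z}\,\Tr\big(D_{i_1}\Lambda_j^{s_1}\cdots D_{i_j}\Lambda_j^{s_j}\big),\qquad s_1,\dots,s_j\ge0,\quad s_1+\dots+s_j=1 .
\]
By H\"older's inequality, the prefactor is at most $e^{2j}\Phi^{-j}$, and the trace is at most the product of the norms of the $D$'s. This proves the first bound.

For the second, one of the exponents is at least $1/n$. Let $D$ be the matrix that precedes the corresponding power. H\"older's inequality bounds the trace by $L^{j-1}\|D\Lambda_j^{1/2n}\|_{2n}$, where $\|\cdot\|_{2n}$ is the Schatten norm. Since $\pm D\preceq B$, we have $D=B^{1/2}D'B^{1/2}$ with $\|D'\|\le1$, and so $D^2\preceq LB$. The Araki--Lieb--Thirring inequality now gives
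\[
\|D\Lambda_j^{1/2n}\|_{2n}^{2n}\le\Tr\Lambda_jD^{2n}\le L^{2n-1}\Tr\Lambda_jB .\qedhere
\]
\end{proof}

% The reference closing the proof of Proposition 4.1 is to Proposition 3.1 (prop:small).
\makeatletter
\immediate\write\@auxout{\string\newlabel{proposition-dummy}{{3.1}{}}}
\makeatother
\end{document}
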